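# Tight Hardness of Demand-Aware Network Design for General Demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** A demand-aware network is a bounded-degree graph chosen so that frequently communicating nodes are close to each other. Constant-factor approximations for the best such network are known when extra routers may be added, or when the degree bound is a large enough multiple of the average degree of the demand graph. For general demands on $N$ nodes with degree bound $\Delta\ge3$, a balanced tree gives the ratio $O(\log_\Delta N)$. Whether a constant ratio is possible has been open.

We show that the balanced tree is optimal up to a universal constant, assuming the conjectured hardness of detecting correlation between two sparse random graphs. The ratio remains $\Omega(\log N)$ even if the algorithm may use any fixed degree and is compared with the best network of degree three. Our basic observation is that a hidden alignment between two graphs lets a network serve their common edges with one set of links. To handle additional degree, we repeat this saving many times. The usual hybrid argument does not apply to the repetition, and we replace it by one based on resampling and reverse hypercontractivity.

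## 1. Introduction

Reconfigurable optical links allow a datacenter to adapt its topology to its traffic, subject to a limit on the number of ports at each node. Avin, Mondal and Schmid (2017) formalized this task as *bounded network design* (BND). An instance $I$ consists of $N$ nodes and a nonnegative demand $w(uv)$ for each pair of nodes. The pairs with positive demand form the *demand graph*. A *host* is any graph $H$ on the same nodes, and its cost is
$$
\operatorname{cost}_I(H)=\sum_{uv:\,w(uv)>0} w(uv)\operatorname{dist}_H(u,v).
$$
When the demands sum to one, this is the expected path length of a request. We write $\mathrm{OPT}_\Delta(I)$ for the least cost of a host with maximum degree at most $\Delta$.

The known constant-factor guarantees either restrict the demand or enlarge the resources. Avin et al. (2017) bounded the optimum from below by a conditional entropy. They matched this bound for several classes of demands, including those of constant average degree $\Delta_{\rm avg}$, using hosts of degree $12\Delta_{\rm avg}$. Figiel, Korhonen, Olver and Schmid (2024) lowered that degree to $4\Delta_{\rm avg}+1$. They also gave a constant-factor approximation when arbitrarily many auxiliary (Steiner) nodes may be added.

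On the negative side, Figiel et al. (2024) proved that the exact problem is NP-complete for every fixed $\Delta\ge2$. They also showed by counting that embedding the demand into a host fixed in advance can lose a factor $\Omega(\log\log N)$. Buzdalov et al. (2024) and Kellerhals et al. (2026) proved NP-hardness when the host must be a binary tree. None of these results excludes a constant-factor approximation for BND, and Figiel et al. (2024) pose its existence as an open problem.

### 1.1. Research Goal

A balanced $(\Delta-1)$-ary tree has diameter $O(\log_\Delta N)$, and distinct nodes are at distance at least one in every host. The tree is therefore an $O(\log_\Delta N)$-approximation, although it ignores the demand. Our goal is to decide whether an efficient algorithm can have a better worst-case ratio.

Since the existing algorithms use additional ports, we allow them as well. For fixed integers $3\le\Delta\le\Delta'$, a *$(\rho,\Delta,\Delta')$-approximation* is a randomized polynomial-time algorithm that, on every instance with $N$ sufficiently large, returns with probability at least $2/3$ a number $Z$ satisfying
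$$
\mathrm{OPT}_{\Delta'}(I)\le Z\le \rho(N)\,\mathrm{OPT}_\Delta(I). \tag{1}
$$
An algorithm that builds a host of degree at most $\Delta'$ and cost at most $\rho\,\mathrm{OPT}_\Delta$ meets this definition by reporting the cost of its host.

### 1.2. Main Results: Tight Hardness and Technical Contributions

We prove that the best ratio is $\Theta(\log_\Delta N)$ when $\Delta'=\Delta$, and is still $\Theta(\log N)$ for every fixed $\Delta'\ge\Delta$ (Theorem 1 and Corollary 1). The reduction is unconditional. The hardness conclusion rests on an existing average-case conjecture, stated as Assumption 1. We do not prove NP-hardness of approximation.

The proof has two new components. The first connects network design to graph alignment. Suppose that a demand graph contains a graph $C$ and a relabeled copy $\pi(C)$. A host that knows $\pi$ can install the links $v\pi(v)$ and route each edge of $\pi(C)$ through $C$ in three hops. If $C$ has more edges than vertices, this saves links. For a uniformly random demand graph, a constant-fraction saving forces logarithmic path lengths. A good approximation algorithm therefore reveals whether a hidden copy is present.

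The second component amplifies the saving. We insert many hidden copies in succession, so that the demand has an arbitrarily large constant multiple of the number of links needed to serve it. Each insertion can be noticed with constant advantage, so we cannot add up advantages along the sequence. We show that a small amount of resampling between insertions forces a single step to be detectable with *vanishing* error.

Several of the underlying ideas have precedents. Routing through a parallel copy is familiar from the theory of cost of group actions and graph sequences (Gaboriau 2000, Elek 2007). The combination of a counting bound with pseudorandom objects is the standard route to hardness of circuit minimization (Razborov and Rudich 1997, Kabanets and Cai 2000). Our repeated insertion parallels the classical way of increasing the stretch of a pseudorandom generator (Goldreich 2001).

### 1.3. Organization and notations

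Section 2 states the assumption, and Section 3 gives the construction. Section 4 states the main theorem and turns an approximation algorithm into a test on graphs. Section 5 uses this test to complete the proof. The supporting estimates are proved in the appendix.

We identify a graph on $[n]=\{1,\dots,n\}$ with its edge set, so $|X|$ is its number of edges. The graph $G(n,x)$ contains each pair independently with probability $x$. Asymptotic notation refers to $n\to\infty$ with all constant parameters fixed, including $\Delta$ and $\Delta'$. The named constants $c_0,c_1,c_2$ do not depend on $\Delta$ or $\Delta'$. Our algorithms use coins with rational biases, which fair coins simulate with exponentially small error.

## 2. Assumptions and Background

Fix rational constants $\lambda>0$ and $s\in(0,1)$, and put $p=\lambda/n$ and $d=\lambda s$. In the *correlation detection problem*, we observe two graphs $G,G'$ on $[n]$, drawn from one of two models.

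- **Independent model.** The graphs are independent samples of $G(n,p)$.
- **Correlated model.** A parent graph is drawn from $G(n,p/s)$. Each of the two graphs keeps each parent edge independently with probability $s$. The second graph is then relabeled by a hidden uniformly random permutation.

A test achieves *strong detection* if its error probability tends to zero under both models. Let $\alpha\approx0.338$ be Otter's tree-counting constant.

**Assumption 1.** *If $s<\sqrt\alpha$, then no randomized polynomial-time test achieves strong detection at $(\lambda,s)$.*

This is the computational threshold predicted in the literature on graph alignment. Above it, counting trees gives an efficient test (Mao, Wu, Xu and Yu 2021). Below it, the associated testing problem on local neighborhoods is impossible (Ganassali, Massoulié and Semerjian 2022). Ding, Du and Li (2023) proved lower bounds in this regime against polynomial tests of degree $\exp(o(\sqrt{\log n}))$, and Chen, Ding, Gong and Li (2024) extended the evidence to degree $n^{o(1)}$. With unlimited computation, strong detection is possible whenever $\lambda s>1$ (Ding and Du 2022, Feng 2025).

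We need much less than the full assumption. For $\Delta'=\Delta$, one hard pair with $\lambda s>1$ suffices. For general $\Delta'$, we need one hard pair with $\lambda s$ sufficiently large. In both cases $s$ may be an arbitrarily small constant.

It is convenient to separate the shared edges from the others. For large $n$, define $a,q\in(0,1)$ by
$$
(1-a)(1-q)=1-p,\qquad (1-a)^2(1-q)=1-2p+ps. \tag{2}
$$
Explicitly, $a=p(1-s)/(1-p)$ and $q=(ps-p^2)/(1-2p+ps)$. Thus $na\to\lambda-d$ and $nq\to d$.

**Lemma 1.** *Let $A,B\sim G(n,a)$, $C\sim G(n,q)$ and a uniform permutation $\pi$ be independent. Then $(A\cup C,\ B\cup\pi(C))$ follows the correlated model.*

*Proof.* Before relabeling, different vertex pairs behave independently in the correlated model. A pair is absent from a given one of the two graphs with probability $1-p$, and from both with probability $1-2p+ps$. These numbers determine the joint law, and by (2) they are the same for $(A\cup C,B\cup C)$. Finally, $\pi(B)$ has law $G(n,a)$ and is independent of $(A,C,\pi)$. ∎

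## 3. Construction

### 3.1. From a graph to a network design instance

Let $\kappa\ge1$ bound the additional degree, in the sense that
$$
3\le\Delta\le\Delta',\qquad \Delta'-2\le\kappa(\Delta-2). \tag{3}
$$
Fix positive rational numbers $b$ and $\mu$ such that
$$
\delta:=\mu/2-\kappa b>0. \tag{4}
$$
Our graphs will have about $\mu n/2$ edges. We choose the number of nodes so that a host of degree $\Delta$ has room for about $bn$ links beyond a spanning path.

Put $g=\lceil\Delta'/\delta\rceil$, and divide $[n]$ into $t=\lceil n/g\rceil$ consecutive blocks of size at most $g$. Write $[v]$ for the block containing $v$. For a graph $X$ on $[n]$, the instance $I(X)$ has
$$
N=t+\left\lfloor\frac{2bn}{\Delta-2}\right\rfloor
$$
nodes. One node, called a *terminal*, represents each block. The demand between two terminals is the number of edges of $X$ between their blocks, and the remaining nodes have no demand. Hence
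$$
\operatorname{cost}_{I(X)}(H)=\sum_{uv\in X}\operatorname{dist}_H([u],[v]). \tag{5}
$$
If all demands vanish, we take $Z=0$ in (1).

The following property will guarantee a cheap host.

**Definition 1.** A graph $X$ on $[n]$ is *$(b,L)$-compressible* if there are a graph $F$ on $[n]$ with at most $bn$ edges and, for each $uv\in X$, a $u$–$v$ path in $F$, such that
$$
\sum_{v\in[n]}\ell(v)^2\le Ln.
$$
Here the *load* $\ell(v)$ is the number of chosen paths that contain $v$.

### 3.2. Limitation of a single overlay

The natural choice of $X$ is $G\cup G'$. In the correlated model it contains both $C$ and $\pi(C)$, and Section 5.1 shows that this is enough when $\kappa=1$. However, $\pi(C)$ accounts for only about a fraction $s/2$ of the edges. An algorithm with substantially more ports can ignore the correlation and install a link for every demand. We therefore need graphs in which most edges are copies.

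### 3.3. Resample-and-copy construction

For $j\ge0$, define $x_j$ by $1-x_j=(1-a)^2(1-q)^{j+1}$, and let $Q_j$ be the law $G(n,x_j)$. Then $q\le x_j$ and
$$
nx_j\to\mu_j:=2\lambda+(j-1)d .
$$
The construction has a constant number $r$ of rounds and a constant resampling rate $\varepsilon\in(0,1)$, both chosen in Section 5.2.

> **Round $j$, from $X_j$ to $X_{j+1}$, for $0\le j<r$.**
>
> 1. *Resample.* Mark each vertex pair independently with probability $\varepsilon$. Redraw each marked pair, making it an edge with probability $x_j$. Call the result $Y_j$.
> 2. *Copy.* Select each edge of $Y_j$ independently with probability $q/x_j$, obtaining $C_j$. Draw a fresh uniform permutation $\pi_j$, and set $X_{j+1}=Y_j\cup\pi_j(C_j)$.

The resampling step preserves $Q_j$. Let $P_{j+1}$ be the law obtained by applying the copy step of round $j$ to a sample of $Q_j$. The next lemma shows that each round contains the correlation detection problem.

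**Lemma 2.** *Let $j\ge1$, and let $R\sim G(n,1-(1-q)^{j-1})$ be independent of $(G,G')$. Then $G\cup G'\cup R$ has law $Q_j$ in the independent model and law $P_j$ in the correlated model.*

*Proof.* In the independent model, pairs are absent independently with probability $(1-p)^2(1-q)^{j-1}=1-x_j$.

In the correlated model, Lemma 1 expresses the union as $Y\cup\pi(C)$, where $Y=A\cup B\cup R\cup C$ has law $Q_{j-1}$. Given $Y$, its edges belong to $C$ independently with probability $q/x_{j-1}$. The permutation $\pi$ is independent of $(Y,C)$. This is the copy step of round $j-1$. ∎

## 4. Main Theoretical Result: Optimality of the Balanced Tree

**Theorem 1 (Main).** *Fix $\lambda$, $s$ and $\kappa\ge1$, and suppose that either*

*(a) $\kappa=1$ and $\lambda s>1$, or*

*(b) $\lambda s>2\kappa$.*

*There is a constant $c_0=c_0(\lambda,s,\kappa)>0$ with the following property. If BND has a $(c_0\log_\Delta N,\Delta,\Delta')$-approximation for some fixed $\Delta,\Delta'$ satisfying (3), then strong detection at $(\lambda,s)$ is possible in randomized polynomial time.*

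**Corollary 1.** *Under Assumption 1, the following hold.*

1. *There is a universal $c>0$ such that BND has no $(c\log_\Delta N,\Delta,\Delta)$-approximation for any fixed $\Delta\ge3$.*
2. *For all fixed $\Delta'\ge\Delta\ge3$, there is $c>0$ such that BND has no $(c\log N,\Delta,\Delta')$-approximation.*

*Proof.* Take $s=1/2<\sqrt\alpha$. For the first statement, use case (a) with $\lambda=3$. For the second, use case (b) with $\kappa=(\Delta'-2)/(\Delta-2)$ and $\lambda=6\kappa$. ∎

The balanced tree matches both bounds up to the constant.

### 4.1. From approximation to compressibility

Assume (3) and (4), and fix $L>0$. The logarithmic gap comes from the next two lemmas, which are proved in Appendix A.

**Lemma 3.** *If $X$ is $(b,L)$-compressible, then $\mathrm{OPT}_\Delta(I(X))\le c_1n$, where $c_1=(3+6\kappa/\delta)L$.*

**Lemma 4.** *Let $X\sim G(n,x)$ with $nx\to\mu$. With probability $1-O(1/n)$,*
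$$
\mathrm{OPT}_{\Delta'}(I(X))>c_2\,n\log_\Delta n,\qquad\text{where } c_2=\frac{\delta}{4(1+\ln(2\kappa))}.
$$

**Proposition 1.** *Let $c_0=c_2/(4c_1)$, and suppose that a $(c_0\log_\Delta N,\Delta,\Delta')$-approximation exists. Then there is a randomized polynomial-time test $\mathcal S$ such that, for large $n$,*

1. *$\mathcal S$ accepts every $(b,L)$-compressible graph with probability at least $1-2^{-n}$;*
2. *$\mathcal S$ accepts a sample of $G(n,x)$ with probability $O(1/n)$ whenever $nx\to\mu$.*

*Proof.* Run the approximation algorithm $O(n)$ times on $I(X)$ and take the median $Z$. Then (1) holds with probability at least $1-2^{-n}$. Compute an integer threshold between $\frac12c_2n\log_\Delta n$ and $c_2n\log_\Delta n$, and accept if $Z$ does not exceed it.

For large $n$ we have $N\le n^2$. If $X$ is compressible, Lemma 3 and (1) give
$$
Z\le 2c_0c_1n\log_\Delta n=\tfrac12c_2n\log_\Delta n .
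$$
This proves the first statement. The second follows from Lemma 4 and the lower bound in (1). ∎

In each case of Theorem 1, we will choose $b$, $\mu$ and $L$ as functions of $\lambda$, $s$ and $\kappa$ alone. The constant $c_0$ then has the claimed dependence.

## 5. Proof of the Main Theorem

### 5.1. Warmup analysis: no additional degree

*Proof of Theorem 1(a).* Let $X=G\cup G'$ and $\mu=2\lambda$. In the independent model, $X\sim G(n,2p-p^2)$. By Proposition 1, it suffices to find constants $b<\lambda$ and $L$ such that, in the correlated model, $X$ is $(b,L)$-compressible with probability $1-o(1)$.

Write $X=A\cup B\cup C\cup\pi(C)$ as in Lemma 1, and let $K$ be the largest component of $C$. Since $d>1$, Fact 2 in Appendix C gives a constant $\xi\in(0,d/2)$ such that, with probability $1-o(1)$,
$$
|K|-|V(K)|=(\xi+o(1))n .
$$
Define the following graph, omitting loops:
$$
F=A\cup B\cup C\cup\pi(C\setminus K)\cup\{v\pi(v):v\in V(K)\}.
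$$
With probability $1-o(1)$,
$$
|F|\le |A|+|B|+2|C|-|K|+|V(K)|=(\lambda-\xi+o(1))n .
$$
We may therefore take any rational $b\in(\lambda-\xi,\lambda)$.

An edge of $X\cap F$ serves as its own path. Every other edge of $X$ has the form $\pi(u)\pi(v)$ with $uv\in K$, and we route it on a path inside the walk $\pi(u),u,v,\pi(v)$. The loads satisfy
$$
\ell(v)\le\deg_G(v)+\deg_{G'}(v)+\deg_C(v).
$$
By Fact 1 in Appendix C and the triangle inequality, $\sum_v\ell(v)^2\le9(\lambda+1)^2n$ with probability $1-o(1)$. Hence $L=9(\lambda+1)^2$ suffices. ∎

### 5.2. Extension to additional degree: analysis overview

Now suppose that $d>2\kappa$. Let $r$ be the least positive integer with $r(d/2-\kappa)>\kappa(\mu_0/2+1)$, and set
$$
\mu=\mu_r=\mu_0+rd,\qquad b=\mu_0/2+1+r,\qquad \varepsilon=\frac1{r\mu_r}.
$$
Then (4) holds and $\varepsilon\in(0,1)$. Each round adds about $dn/2$ demands at the price of at most $n$ links for the new permutation. The resampling steps together require at most about $n/2$ further links. Appendix B makes this accounting precise and proves the following lemma.

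**Lemma 5.** *If $X_0\sim Q_0$, then with probability $1-O(1/n)$ the graph $X_r$ is $(b,L)$-compressible, where $L=16^r(\mu_0+2)^2$.*

Let $\mathcal S$ be the test of Proposition 1 for these parameters. Suppose that we draw $X_j\sim Q_j$, run the remaining rounds, and apply $\mathcal S$. The acceptance probability is close to one for $j=0$ and close to zero for $j=r$. Hence it drops by about $1/r$ or more at some step.

Such a drop does not contradict Assumption 1. The two models can already be distinguished with constant advantage, because the edge counts of $G$ and $G'$ are correlated in one of them. We need a step at which both errors vanish, and so we use stricter tests. Put
$$
\theta=\frac1{\lceil\log_2n\rceil},\qquad \gamma=\lceil4/\varepsilon\rceil,\qquad M_j=(2/\theta)^{(\gamma+2)(r-j)} .
$$

> **Test $T_j$, for $0\le j\le r$.** On input $X$, make $M_j$ independent trials. Each trial starts from $X_j=X$, runs rounds $j,\dots,r-1$, and applies $\mathcal S$ to $X_r$. Accept if every trial accepts.

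Each $M_j$ is polylogarithmic in $n$, so these tests run in polynomial time. The key lemma says that a small acceptance probability at one level implies almost certain acceptance at the next.

**Lemma 6.** *Let $0\le j<r$. If $T_j$ accepts a sample of $Q_j$ with probability at least $\theta$, then $T_{j+1}$ rejects a sample of $P_{j+1}$ with probability at most $2\theta$.*

This is the purpose of the resampling step. The hypothesis provides a set of graphs from which a trial almost never fails. By reverse hypercontractivity, resampling a random member of this set has a noticeable chance of reaching any other set that is not too small. So only a few graphs can have a substantial failure probability.

### 5.3. The formal proof of Lemma 6 and Theorem 1(b)

*Proof of Lemma 6.* Let $f_j(X)$ be the probability that one trial of $T_j$ rejects on input $X$. Let $h(Y)$ be the expectation of $f_{j+1}$ on the graph obtained from $Y$ by the copy step of round $j$. If $X\sim Q_j$ and $Y$ is obtained from $X$ by resampling, then
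$$
f_j(X)=\mathbb E[h(Y)\mid X]. \tag{6}
$$
Define
$$
\mathcal A=\Big\{X:f_j(X)\le\frac{2}{\theta M_j}\Big\},\qquad
\mathcal B=\Big\{Y:h(Y)>\frac{\theta}{M_{j+1}}\Big\}.
$$
For $X\notin\mathcal A$, the test $T_j$ accepts with probability $(1-f_j(X))^{M_j}\le e^{-2/\theta}\le\theta/2$. The hypothesis therefore gives $Q_j(\mathcal A)\ge\theta/2$.

Suppose that $Q_j(\mathcal B)\ge\theta/2$ as well. Fact 3 in Appendix C gives $\Pr[X\in\mathcal A,\,Y\in\mathcal B]\ge(\theta/2)^\gamma$. Together with (6), this yields
$$
\frac2{\theta M_j}\ \ge\ \mathbb E\big[\mathbf 1_{\mathcal A}(X)f_j(X)\big]
=\mathbb E\big[\mathbf 1_{\mathcal A}(X)h(Y)\big]
\ \ge\ \frac{\theta}{M_{j+1}}\Big(\frac\theta2\Big)^\gamma .
$$
It follows that $M_j/M_{j+1}\le\frac12(2/\theta)^{\gamma+2}$, contrary to the definition of $M_j$. Thus $Q_j(\mathcal B)<\theta/2$.

A sample of $P_{j+1}$ is obtained by applying the copy step to $Y\sim Q_j$. Given $Y\notin\mathcal B$, a union bound over the trials shows that $T_{j+1}$ rejects with probability at most $M_{j+1}h(Y)\le\theta$. The overall rejection probability is at most $\theta/2+\theta\le2\theta$. ∎

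*Proof of Theorem 1(b).* Let $\phi_j$ be the probability that $T_j$ accepts a sample of $Q_j$. Lemma 5 and Proposition 1 give
$$
\phi_0\ge1-O(M_0/n)=1-o(1),\qquad \phi_r=O(1/n).
$$
For all large $n$, there is consequently an index $j\in\{1,\dots,r\}$ with $\phi_{j-1}\ge\theta>\phi_j$. For this index, $T_j$ accepts $Q_j$ with probability less than $\theta$. By Lemma 6, it rejects $P_j$ with probability at most $2\theta$.

The index may depend on $n$, but we can find a good one by simulation. For each $j\in\{1,\dots,r\}$, estimate the two error probabilities of $T_j$ from $n$ independent samples of each of $Q_j$ and $P_j$. Choose the index $\hat\jmath$ with the smallest estimated sum. By Hoeffding's inequality, all estimates are accurate to within $n^{-1/3}$ with probability $1-o(1)$. In that event, the errors of $T_{\hat\jmath}$ sum to at most $3\theta+4n^{-1/3}$.

Given $(G,G')$, draw $R$ as in Lemma 2 for the index $\hat\jmath$. Answer "correlated" if $T_{\hat\jmath}$ accepts $G\cup G'\cup R$. The index is independent of $(G,G')$, so Lemma 2 shows that both errors tend to zero. ∎

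**Remark 1.** In Corollary 1(2), the guarantee (1) is needed only for demand graphs of average degree below $3\Delta'$.

To see this, apply Chernoff bounds to the two steps of each round. By induction, starting from $X_0\sim Q_0$, we have $|X_j|\le(\mu_j/2+o(1))n$ for all $j\le r$ with probability $1-O(1/n)$. The proof is therefore unaffected if $\mathcal S$ immediately rejects graphs with more than $\mu n$ edges. Since $d>2$, we have $\mu<db$. For $d=3\kappa$, the remaining instances have average degree at most
$$
2\mu n/N\le\mu(\Delta-2)/b<d(\Delta-2)=3(\Delta'-2).
$$
Thus, under Assumption 1, the linear dependence of the host degree on $\Delta_{\rm avg}$ in Avin et al. (2017) and Figiel et al. (2024) is necessary.

## 6. Conclusions and Future Directions

Under the conjectured hardness of sparse correlation detection, the best polynomial-time approximation ratio for bounded network design is $\Theta(\log_\Delta N)$. A constant-factor increase in the number of ports leaves the ratio logarithmic, and estimating the optimal cost is already hard. Better guarantees must therefore use additional structure in the demand, or additional resources such as Steiner nodes.

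The main remaining question is whether the same bound follows from $\mathrm P\ne\mathrm{NP}$. Our lower bound on the optimum counts hosts and relies on the randomness of the demand, so a worst-case reduction appears to need a different certificate that all hosts are expensive. Lemma 6 uses only that the null distribution is a product measure, and it may help to amplify other conjectures stated in terms of strong detection.

## Appendix A. Proofs of Lemma 3 and Lemma 4

### A.1. Upper bound for compressible graphs

*Proof of Lemma 3.* Take $F$ and the paths from Definition 1, and delete the edges of $F$ that no path uses. Then $\deg_F(v)\le2\ell(v)$. For a block $\Gamma$, put
$$
D_\Gamma=\sum_{v\in\Gamma}\deg_F(v),\qquad
\ell(\Gamma)=\sum_{v\in\Gamma}\ell(v),\qquad
k_\Gamma=1+\Big\lfloor\frac{D_\Gamma}{\Delta-2}\Big\rfloor .
$$
Since $\sum_\Gamma D_\Gamma\le2bn$, we have $\sum_\Gamma k_\Gamma\le N$. Arrange all $N$ nodes on a path so that the blocks own disjoint segments, where the segment of $\Gamma$ has $k_\Gamma$ nodes and contains its terminal.

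The segment of $\Gamma$ has at least $k_\Gamma(\Delta-2)\ge D_\Gamma$ unused ports. For each edge of $F$ between different blocks, join one unused port in each of the two segments, and merge parallel links. The resulting host $H$ has maximum degree at most $\Delta$.

A path in $F$ can be followed in $H$. Each vertex $v$ on it accounts for at most $k_{[v]}-1$ steps along a segment and at most one link between segments. By (5),
$$
\operatorname{cost}_{I(X)}(H)\le\sum_\Gamma\ell(\Gamma)k_\Gamma
\le\sum_v\ell(v)+\frac2{\Delta-2}\sum_\Gamma\ell(\Gamma)^2
\le\Big(1+\frac{2g}{\Delta-2}\Big)Ln .
$$
The last step uses $\ell(v)\le\ell(v)^2$ and the Cauchy–Schwarz inequality within each block. Finally, (3) implies $\Delta'\le3\kappa(\Delta-2)$, so $g/(\Delta-2)\le3\kappa/\delta+1$. ∎

### A.2. Lower bound for random graphs

A union bound over all labeled hosts is too large. The cost depends only on the table of distances between terminals, so we count these tables instead. For a fixed table, we evaluate a weighted sum over all edge sets as a product. The same factorization appears in the weighted union bound of Chen, Ma, Zhang and Zhou (2018).

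*Proof of Lemma 4.* Put $\beta=(\Delta'-2)N/2+t$. By (3), (4) and the choice of $g$,
$$
\beta\le\kappa bn+\frac{\Delta't}{2}\le\Big(\frac\mu2-\frac\delta2\Big)n+O(1). \tag{7}
$$

*Step 1: counting distance tables.* Take a host of degree at most $\Delta'$, and delete its components that contain no terminal. Let $N'\le N$ nodes remain. Choose a spanning forest with exactly one terminal in each tree. Root each tree at its terminal, order the trees by their blocks, and order the children of each node arbitrarily.

There are at most $4^{N+1}$ unlabeled ordered forests with at most $N$ nodes. Such a forest identifies the terminals, and it numbers all its nodes by preorder. The number of host edges outside the forest is at most
$$
\Delta'N'/2-(N'-t)\le\beta .
$$
For large $n$ we have $N/2\le\beta\le N^2$, so these edges can be chosen in at most
$$
\sum_{k\le\beta}\binom{N^2}{k}\le\Big(\frac{eN^2}{\beta}\Big)^\beta\le(2eN)^\beta
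$$
ways. Since $N=O(n)$ and $\beta=O(n)$, there are at most $n^\beta e^{O(n)}$ distance tables.

*Step 2: a fixed table.* Write $D(uv)=\operatorname{dist}_H([u],[v])$ and $D(X)=\sum_{uv\in X}D(uv)$. Let $z=1/(2\Delta')$, with the convention $z^\infty=0$. For each $u$ and each $k\ge0$, at most $g(\Delta')^k$ vertices $v$ have $D(uv)=k$. Summing over all vertex pairs gives $\sum_{uv}z^{D(uv)}\le gn$. The edges of $X$ are independent, so
$$
\mathbb E\big[n^{|X|}z^{D(X)}\big]=\prod_{uv}\big(1-x+xn\,z^{D(uv)}\big)\le\exp(xn\cdot gn)=e^{O(n)} .
$$
Set $m=(\mu/2-\delta/8)n$ and $\tau=\delta n\ln n/(4\ln(2\Delta'))$. Then $z^{-\tau}=n^{\delta n/4}$, and Markov's inequality gives
$$
\Pr\big[|X|\ge m,\ D(X)\le\tau\big]\le n^{-m+\delta n/4}e^{O(n)}. \tag{8}
$$

*Step 3: the union bound.* By (7) and (8), the probability that $|X|\ge m$ and some host has cost at most $\tau$ is at most
$$
n^{\beta-m+\delta n/4}e^{O(n)}\le n^{-\delta n/8}e^{O(n)}=O(1/n).
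$$
Fact 1 gives $\Pr[|X|<m]=O(1/n)$. Finally, $\Delta'\le\kappa\Delta$ and $\ln\Delta\ge1$ imply $\ln(2\Delta')\le(1+\ln(2\kappa))\ln\Delta$. Hence $\tau\ge c_2n\log_\Delta n$. ∎

## Appendix B. Proof of Lemma 5

Let $S$ consist of the edges of $X_0$ and all pairs that are marked and redrawn as edges in some round. The marks and redrawn values are independent across pairs and do not depend on the current graph. Thus $S\sim G(n,y)$ for some $y\le x_0+r\varepsilon x_r$, and $ny\le\mu_0+1+o(1)$. By Fact 1, with probability $1-O(1/n)$,
$$
|S|\le(\mu_0/2+1)n,\qquad \sum_v\deg_S(v)^2\le(\mu_0+2)^2n. \tag{9}
$$
Assume (9). Let $F$ be the union of $S$ and all non-loop pairs $v\pi_j(v)$, for $v\in[n]$ and $0\le j<r$. Then $|F|\le bn$.

For $J=\{j_1<\dots<j_k\}\subseteq\{0,\dots,r-1\}$, write $\pi_J=\pi_{j_k}\circ\dots\circ\pi_{j_1}$, with $\pi_\emptyset$ the identity. By induction on the rounds, every edge of $X_r$ equals $\pi_J(u)\pi_J(v)$ for some $uv\in S$ and some $J$. Fix one such representation $(uv,J)$ for each edge. Different edges have different representations.

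To route the edge, walk from $\pi_J(u)$ to $u$ by undoing the permutations one at a time, cross $uv$, and apply the permutations again to reach $\pi_J(v)$. Shorten this walk to a path in $F$. Every vertex on the path equals $\pi_{J'}(u)$ or $\pi_{J'}(v)$ for some $J'\subseteq\{0,\dots,r-1\}$.

Each edge of $S$ occurs in at most $2^r$ representations. Therefore, for every vertex $w$,
$$
\ell(w)\le2^r\sum_{J'}\deg_S\big(\pi_{J'}^{-1}(w)\big).
$$
There are $2^r$ sets $J'$, and each $\pi_{J'}$ is a bijection. The triangle inequality gives $\|\ell\|_2\le4^r\|\deg_S\|_2$, and (9) completes the proof. ∎

## Appendix C. Some Probability Tools

**Fact 1.** *Fix $\sigma,\eta>0$, and let $Y\sim G(n,y)$ with $ny\le\sigma+o(1)$. With probability $1-O(1/n)$,*
$$
\Big||Y|-y\tbinom n2\Big|\le\eta n
\qquad\text{and}\qquad
\sum_v\deg_Y(v)^2\le(\sigma+1)^2n .
$$

*Proof.* The variance of $|Y|$ is $O(n)$. We have $\sum_v\deg_Y(v)^2=2|Y|+2W$, where $W$ counts paths with two edges, and this sum has mean at most $(\sigma^2+\sigma+o(1))n$. Edge-disjoint paths appear independently, so $\operatorname{Var}W=O(n^3y^2+n^4y^3)=O(n)$. Both claims follow from Chebyshev's inequality. ∎

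**Fact 2 (Erdős and Rényi 1960).** *Suppose that $nq\to d>1$, and let $y\in(0,1)$ solve $1-y=e^{-dy}$. With probability $1-o(1)$, the largest component of $G(n,q)$ has $(y+o(1))n$ vertices and $(dy(2-y)/2+o(1))n$ edges.*

Since $dy=-\ln(1-y)>2y/(2-y)$, the constant $\xi=dy(2-y)/2-y$ lies in $(0,d/2)$.

**Fact 3 (Mossel, Oleszkiewicz and Sen 2013, Corollary 1.9 and Theorem 1.14 of the arXiv version).** *Let $X$ be drawn from a product measure $Q$ on a finite product space. Obtain $Y$ by redrawing each coordinate from its marginal, independently with probability $\varepsilon\in(0,1)$. If $Q(\mathcal A)=e^{-u^2/2}$ and $Q(\mathcal B)=e^{-v^2/2}$ with $u,v\ge0$, then*
$$
\Pr[X\in\mathcal A,\ Y\in\mathcal B]\ge\exp\Big(-\frac{u^2+2\sqrt{1-\varepsilon}\,uv+v^2}{2\varepsilon}\Big).
$$
*In particular, if both sets have measure at least $\eta$, this probability is at least $\eta^{4/\varepsilon}$.*

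The bound does not depend on the marginals of $Q$. It therefore applies to $Q_j$, whose edge probability is of order $1/n$.
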